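\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Visibility in $\C$-strictly convex domains]{Visibility and boundary extensions in $\C$-strictly convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every bounded $\C$-strictly convex domain in $\C^n$ is visible for the Kobayashi distance, with no regularity assumption on its boundary. We deduce that its complex geodesics, and the proper holomorphic maps onto it from any bounded convex domain in $\C^n$, extend continuously to the boundary. We also construct a bounded convex domain in $\C^3$ with an automorphism that has no continuous extension.
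\end{abstract}

\maketitle

\section{Introduction}

A geodesic of the Poincar\'e disc whose ends are close to two given distinct points of the circle has to cross a fixed compact set. A bounded convex domain $\Omega\subset\C^n$ whose Kobayashi geodesics behave in this way is called \emph{visible} \cite{BZ,BNT}. This property ties the intrinsic geometry of $\Omega$ to its Euclidean boundary. It holds when the Kobayashi distance is Gromov hyperbolic \cite{BGZ}, in particular for smooth strongly convex domains.

General convex domains need not be visible. In the bidisc the Kobayashi distance is the maximum of the distances in the factors, so a geodesic may cross one factor while it stays near the boundary in the other. There are also smooth examples \cite{BNT}. In these examples the boundary contains a segment of a complex line that misses the domain.

A convex domain is \emph{$\C$-strictly convex} if its boundary contains no such segment. Every strictly convex domain has this property. For $\C$-strictly convex domains, visibility is known when the boundary is Dini-smooth, by work of Bracci, Nikolov and Thomas \cite[Thm.~1.3]{BNT}, which follows that of Zimmer \cite{Zimmer} and Maitra \cite{Maitra}. Other criteria, such as the one of Bharali and Zimmer \cite{BZ}, require a bound on how flat the boundary can be. It has remained open whether $\C$-strict convexity alone is enough. This problem is discussed by Bracci and \"Okten \cite[\S 3]{BO}, who state a conjecture that would imply a positive answer. Our main result is:

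\begin{theorem}\label{thm:visible}
Every bounded $\C$-strictly convex domain in $\C^n$ is visible.
\end{theorem}

The boundary may have corners and may be arbitrarily flat. We do not go through the conjecture in \cite{BO}, which fails as stated (Subsection~\ref{sub:products}).

The proof has a parallel in the work of Garc\'ia and Porti \cite{GP}. For a proper $\mathrm{CAT}(-1)$ space $X$, they compactify $X\times X$ with the horofunctions of the max metric, whose regular points are maxima of two Busemann functions. They extend the nearest point projection onto the diagonal to this boundary, by estimating Gromov products between a pair of points and its projection. A regular point given by two distinct ideal points is then sent to the interior of $X$.

The Kobayashi distance of $\Omega\times\Omega$ is again a max metric, so the same projection can be considered here. There is no curvature bound to control it. Instead we use that the sublevel sets of a maximum of two distance functions are intersections of two convex balls, together with a harmonic measure estimate on complex lines (Lemma~\ref{lem:lines}). The convexity of Kobayashi balls and horoballs has been used before in non-smooth domains by Budzy\'nska \cite{Bud} and by Abate and Raissy \cite{AR}, for problems in iteration theory.

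\medskip

Our second topic is the boundary extension of holomorphic maps. Proper holomorphic maps between $C^\infty$ bounded convex domains in $\C^n$ extend smoothly \cite{BC,DF,BS}. With less regularity, continuous extension is known for proper maps when the target has a polynomial bound on its flatness (Mercer \cite{Mercer}), and for biholomorphisms between Gromov hyperbolic convex domains \cite{BGZ}. For isometric embeddings it is known when the target is $\C$-strictly convex and both boundaries are $C^{1,\alpha}$ \cite{Zimmer} or Dini-smooth \cite{Maitra}; see also \cite{Bharali} for complex geodesics. The next theorem asks nothing of the source beyond convexity.

\begin{theorem}\label{thm:extension}
Let $\Omega_1\subset\C^{n_1}$ and $\Omega_2\subset\C^{n_2}$ be bounded convex domains, with $\Omega_2$ visible; for instance, $\Omega_2$ may be any $\C$-strictly convex domain. Let $F\colon\Omega_1\to\Omega_2$ be either
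\begin{enumerate}[label=(\alph*)]
\item a proper holomorphic map, with $n_1=n_2$, or
\item an isometric embedding for the Kobayashi distances.
\end{enumerate}
Then $F$ extends to a continuous map $\overline\Omega_1\to\overline\Omega_2$.
\end{theorem}

In particular, complex geodesics of a bounded $\C$-strictly convex domain are continuous on the closed disc. Applying the theorem to a map and to its inverse, we also get the analogue of Carath\'eodory's theorem: \emph{a biholomorphism between bounded $\C$-strictly convex domains extends to a homeomorphism of their closures}. Both theorems are proved one boundary point at a time, and Proposition~\ref{prop:modulus} gives a modulus of continuity.

Convexity alone does not suffice, even for automorphisms:

\begin{theorem}\label{thm:example}
For every $n\geq 3$ there is a bounded convex domain in $\C^n$ with a holomorphic involution that does not extend continuously to the closure.
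\end{theorem}

\section{Preliminaries}

Throughout, $\Omega\subset\C^n$ is a bounded convex domain with a base point $o$. We write $D$ for its Euclidean diameter and $\delta(x)$ for the Euclidean distance from $x\in\Omega$ to $\partial\Omega$. The function $\delta$ is concave and $1$-Lipschitz.

The Kobayashi distance of $\Omega$ is denoted by $d$, and is normalized by $\tanh d_{\D}(0,\zeta)=|\zeta|$ on the unit disc $\D$. Holomorphic maps do not increase it. The space $(\Omega,d)$ is proper and geodesic and has the Euclidean topology, so $d(o,x)\to\infty$ if and only if $x$ tends to $\partial\Omega$. A reference for these facts is \cite{JP}. By \emph{Lempert's theorem} \cite{Lempert,JP}, for any $a,x\in\Omega$ there is a holomorphic function $f\colon\Omega\to\D$ with
\begin{equation}\label{eq:lempert}
f(a)=0\qquad\text{and}\qquad |f(x)|=\tanh d(a,x).
\end{equation}
We combine it with the inequalities
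\begin{equation}\label{eq:tanh}
e^{-2s}\leq 1-\tanh s\leq 2e^{-2s},\qquad s\geq0.
\end{equation}

We also need the standard estimates
\begin{gather}
\frac{|x-y|}{D}\leq d(x,y)\leq\frac{|x-y|}{\min\{\delta(x),\delta(y)\}},\label{eq:local}\\
\frac12\log\frac{\delta(o)}{\delta(x)}\leq d(o,x)\leq \frac{D}{\delta(o)}\Big(1+\log\frac{D}{\delta(x)}\Big).\label{eq:depth}
\end{gather}
The lower bounds are obtained by mapping $\Omega$ affinely into a disc and into a half-plane, respectively. For the upper bounds, integrate $1/\delta$ along a straight segment and use the concavity of $\delta$.

The \emph{Gromov product} and the \emph{normalized distance functions} are
$$
(x|y)_o=\tfrac12\big[d(o,x)+d(o,y)-d(x,y)\big],\qquad b_x(z)=d(x,z)-d(x,o).
$$
They satisfy
\begin{equation}\label{eq:b}
b_x(z)=d(o,z)-2(x|z)_o\qquad\text{and}\qquad b_x(z)\geq-d(o,z).
\end{equation}
The Gromov product is nonnegative, it is $1$-Lipschitz in each of its three arguments, and it is at most the distance from $o$ to any geodesic segment joining $x$ and $y$.

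Two distinct points $p,q\in\partial\Omega$ form a \emph{visible pair} if there are neighborhoods $U$ of $p$ and $V$ of $q$, and a compact subset of $\Omega$, that meets every geodesic segment from $U\cap\Omega$ to $V\cap\Omega$. The domain is \emph{visible} if all such pairs are visible.

For $p,q\in\partial\Omega$ we write $p\sim q$ if either $p=q$ or the complex line through $p$ and $q$ is disjoint from $\Omega$. This relation is symmetric but in general not transitive. A point $p\in\partial\Omega$ is \emph{$\C$-strictly convex} if $p\sim q$ implies $q=p$. Thus $\Omega$ is $\C$-strictly convex if and only if all its boundary points are. In \cite{BO} such domains are called strictly $\C$-linearly convex.

\section{The max metric}

The Kobayashi distance of $\Omega\times\Omega$ is
$$
d_{\max}((x,y),(x',y'))=\max\{d(x,x'),d(y,y')\},
$$
see \cite{JP}. In this section we describe the projection to the diagonal for this metric and prove the estimate that controls it.

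For $t\in[0,1]$, the map $(u,v)\mapsto(1-t)u+tv$ from $\Omega\times\Omega$ to $\Omega$ is holomorphic. Hence
\begin{equation}\label{eq:balls}
d(a,(1-t)u+tv)\leq\max\{d(a,u),d(a,v)\},
\end{equation}
which is the well known convexity of Kobayashi balls.

\begin{definition}
A \emph{center} of $(x,y)\in\Omega\times\Omega$ is a point of $\Omega$ where the function $\max\{b_x,b_y\}$ attains its minimum.
\end{definition}

When $d(o,x)=d(o,y)$, this function is the $d_{\max}$-distance from $(x,y)$, restricted to the diagonal and normalized to vanish at $(o,o)$. The centers are then the nearest point projections of $(x,y)$ to the diagonal. In general, $\max\{b_x,b_y\}$ is the counterpart at finite distance of the regular horofunctions of \cite{GP}.

\begin{lemma}\label{lem:center}
Every geodesic segment from $x$ to $y$ contains a center of $(x,y)$. Every center $m$ satisfies
$$
b_x(m)=b_y(m)=-(x|y)_o,\qquad (x|m)_o=(y|m)_o\geq\tfrac12 d(o,m).
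$$
\end{lemma}

\begin{proof}
The triangle inequality gives $b_x+b_y\geq-2(x|y)_o$. The numbers $d(o,x)-(x|y)_o$ and $d(o,y)-(x|y)_o$ are nonnegative and add up to $d(x,y)$, so they are the distances to $x$ and to $y$ from some point of the given segment. At this point $b_x=b_y=-(x|y)_o$. Therefore the minimum of $\max\{b_x,b_y\}$ is $-(x|y)_o$, and both functions take this value at any center. The last assertion follows from \eqref{eq:b}.
\end{proof}

The next lemma says that a Kobayashi ball far from $o$ cannot contain a long segment of a complex line that goes well inside $\Omega$.

\begin{lemma}\label{lem:lines}
There is a constant $A>0$, depending only on $\Omega$ and $o$, with the following property. Let $0<\varepsilon\leq\frac12$, and let $u,v\in\Omega$ satisfy $|u-v|\geq\varepsilon$. Assume that the complex line through $u$ and $v$ contains a point of $\Omega$ where $\delta\geq\varepsilon$. Then, for every $a\in\Omega$,
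$$
\max\{b_a(u),b_a(v)\}\geq-A\log(1/\varepsilon).
$$
\end{lemma}

\begin{proof}
Identify the line with $\C$ by a complex affine isometry, so that $\{u,v\}=\{-\ell,\ell\}$ with $\ell\geq\varepsilon/2$. Moving the given point by $\pm i\varepsilon/2$, we find $y\in\Omega$ on the line with $\delta(y)\geq\varepsilon/2$ and $|\im y|\geq\varepsilon/2$. After a change of sign of the coordinate, $\im y>0$. The closed triangle $T$ with vertices $-\ell,\ell,y$ lies in $\Omega$.

The distance from $0$ to the real line through $\pm\ell$ and $y$ is
$$
\frac{\ell\,\im y}{|y\mp\ell|}\geq\rho:=\frac{\varepsilon^2}{4D}.
$$
So $T$ contains the half-disc $H=\{|\zeta|\leq\rho,\ \im\zeta\geq0\}$. Put $w=i\rho/2$. The barycentric coordinate of $w$ with respect to the vertex $y$ is $\rho/(2\im y)\geq\rho/(2D)$. By concavity of $\delta$,
\begin{equation}\label{eq:w}
\delta(w)\geq\frac{\rho}{2D}\cdot\frac\varepsilon2=\frac{\varepsilon^3}{16D^2}.
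\end{equation}

Let $R=\max\{d(a,u),d(a,v)\}$. By \eqref{eq:lempert} there is a holomorphic $f\colon\Omega\to\D$ with $f(a)=0$ and $|f(w)|=\tanh d(a,w)$. The function $|f|$ is subharmonic and at most $1$ on $H$. By \eqref{eq:balls}, it is at most $\tanh R$ on the diameter $[-\rho,\rho]\subset[u,v]$. The harmonic measure of this diameter in $H$, seen from $w$, is an absolute constant $\theta>0$. Hence
$$
\tanh d(a,w)\leq\theta\tanh R+1-\theta .
$$
By \eqref{eq:tanh} this gives $2e^{-2d(a,w)}\geq\theta e^{-2R}$. Thus $d(a,w)\leq R+c$, where $c=\frac12\log(2/\theta)$, and
$$
\max\{b_a(u),b_a(v)\}=R-d(a,o)\geq b_a(w)-c\geq-d(o,w)-c.
$$
Finally, \eqref{eq:depth} and \eqref{eq:w} bound $d(o,w)+c$ by a constant multiple of $\log(1/\varepsilon)$, because $\varepsilon\leq\frac12$.
\end{proof}

\section{Visibility}

In Subsection~\ref{sub:projection} we locate the limits of centers in an arbitrary bounded convex domain. In Subsection~\ref{sub:pairs} we deduce Theorem~\ref{thm:visible}.

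\subsection{The projection at infinity}\label{sub:projection}

\begin{proposition}\label{prop:limit}
Let $m_k$ be a center of $(x_k,y_k)$, and suppose that $x_k\to p$, $y_k\to q$ and $m_k\to m$ in $\overline\Omega$. If $(x_k|y_k)_o\to\infty$, then $p,m,q\in\partial\Omega$ and
$$
p\sim m\sim q.
$$
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:center},
\begin{equation}\label{eq:deep}
b_{x_k}(x_k)\leq b_{x_k}(m_k)=-(x_k|y_k)_o\to-\infty.
\end{equation}
So $p,m\in\partial\Omega$, by \eqref{eq:b}. Suppose that $p\neq m$ and that $p+\zeta(m-p)\in\Omega$ for some $\zeta\in\C$. The points $x_k+\zeta(m_k-x_k)$ converge to this interior point. Hence there is a fixed $\varepsilon>0$ such that, for large $k$, Lemma~\ref{lem:lines} applies with $a=u=x_k$ and $v=m_k$. This contradicts \eqref{eq:deep}, so $p\sim m$. The same argument applies to $q$.
\end{proof}

The proof can be made uniform. For $\varepsilon>0$ define
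$$
\omega(\varepsilon)=\max\big\{\varepsilon,\ \sup\nolimits_L\diam(L\cap\Omega)\big\},
$$
where $L$ runs over the complex lines that meet $\Omega$ only at points with $\delta<\varepsilon$.

\begin{remark}\label{rem:omega}
If $\Omega$ is $\C$-strictly convex, then $\omega(\varepsilon)\to0$ as $\varepsilon\to0$. Otherwise a limit of such lines would be disjoint from $\Omega$ and would contain two points of $\partial\Omega$.
\end{remark}

\begin{corollary}\label{cor:visual}
If $0<\varepsilon\leq\frac12$ and $(x|y)_o>A\log(1/\varepsilon)$, then $|x-y|\leq2\omega(\varepsilon)$.
\end{corollary}

\begin{proof}
Let $m$ be a center of $(x,y)$. Both $b_x(x)$ and $b_x(m)$ are smaller than $-A\log(1/\varepsilon)$. By Lemma~\ref{lem:lines}, either $|x-m|<\varepsilon$, or the complex line through $x$ and $m$ meets $\Omega$ only where $\delta<\varepsilon$. In both cases $|x-m|\leq\omega(\varepsilon)$. Likewise $|y-m|\leq\omega(\varepsilon)$.
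\end{proof}

\subsection{Visible pairs}\label{sub:pairs}

\begin{definition}
A point $p\in\partial\Omega$ is \emph{separated} if, for any sequences in $\Omega$,
$$
x_k\to p\ \text{ and }\ (x_k|y_k)_o\to\infty\quad\Longrightarrow\quad y_k\to p.
$$
\end{definition}

This notion does not depend on $o$. The following is a pointwise form of the criterion for visibility by Gromov products in \cite{BNT}.

\begin{lemma}\label{lem:separated}
A point $p\in\partial\Omega$ is separated if and only if it forms a visible pair with every $q\in\partial\Omega\setminus\{p\}$.
\end{lemma}

\begin{proof}
Assume that $p$ is separated and that $p,q$ is not a visible pair. There are geodesic segments from $x_k\to p$ to $y_k\to q$ whose distance to $o$ tends to infinity. Take a center $m_k$ of $(x_k,y_k)$ on the $k$-th segment. By Lemma~\ref{lem:center},
$$
(x_k|m_k)_o=(m_k|y_k)_o\geq\tfrac12d(o,m_k)\to\infty.
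$$
Applying the definition twice, we get first $m_k\to p$ and then $y_k\to p$. This contradicts $q\neq p$.

Conversely, if $p$ is not separated, there are $x_k\to p$ and $y_k\to q\neq p$ with $(x_k|y_k)_o\to\infty$. Geodesic segments from $x_k$ to $y_k$ then leave every compact set. So $q\in\partial\Omega$, and the pair $p,q$ is not visible.
\end{proof}

Theorem~\ref{thm:visible} is a special case of the next statement.

\begin{theorem}\label{thm:local}
A $\C$-strictly convex boundary point of a bounded convex domain is separated. Hence it forms a visible pair with every other boundary point.
\end{theorem}

\begin{proof}
Let $p$ be such a point, and suppose that $x_k\to p$ and $(x_k|y_k)_o\to\infty$. Let $q$ be any accumulation point of $(y_k)$. Pass to a subsequence along which $y_k\to q$ and centers of $(x_k,y_k)$ converge to a point $m$. By Proposition~\ref{prop:limit}, $p\sim m\sim q$. The first relation forces $m=p$, and the second one then forces $q=p$.
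\end{proof}

\section{Boundary extensions}

Let $\Omega_1$ and $\Omega_2$ be bounded convex domains. We add a subscript to $d$, $\delta$, $D$ and $\omega$ to indicate the domain. In this section we consider maps $F\colon\Omega_1\to\Omega_2$ for which there are $o\in\Omega_1$ and $K\geq0$ such that
\begin{equation}\label{eq:radial}
d_2(F(x),F(y))\leq d_1(x,y),\qquad d_2(F(o),F(x))\geq d_1(o,x)-K,
\end{equation}
for all $x,y\in\Omega_1$. We take $o'=F(o)$ as the base point of $\Omega_2$. Then
\begin{equation}\label{eq:products}
(F(x)|F(y))_{o'}\geq(x|y)_o-K.
\end{equation}

Comparing distances up to an additive constant is a known route to boundary extensions, see \cite{FR,Zimmer,Maitra}. In those works the comparison relies on the smoothness of the boundary. Here it is replaced by Lemmas~\ref{lem:proper} and~\ref{lem:segment}.

\subsection{Proper holomorphic maps}

Isometric embeddings satisfy \eqref{eq:radial} with $K=0$. For proper maps we use the classical device of multiplying a function over the fibers.

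\begin{lemma}\label{lem:proper}
A proper holomorphic map $F\colon\Omega_1\to\Omega_2$ between bounded convex domains of the same dimension satisfies \eqref{eq:radial}.
\end{lemma}

\begin{proof}
Only the second inequality needs a proof. By \cite[\S15.1]{Rudin}, $F$ is onto, its critical values form a proper analytic subset $V\subset\Omega_2$, and over $\Omega_2\setminus V$ it is a covering of some finite degree $N$. Choose $o$ with $F(o)\notin V$. Let $o_1,\dots,o_N$ be the points of the fiber of $o$, and let $M=\max_jd_1(o,o_j)$.

By continuity it is enough to consider $x$ in the dense set $\Omega_1\setminus F^{-1}(V)$. Take $f\colon\Omega_1\to\D$ holomorphic with $f(x)=0$ and $|f(o)|=\tanh d_1(o,x)$. The function
$$
g(w)=\prod_{F(z)=w}f(z),\qquad w\in\Omega_2\setminus V,
$$
is holomorphic and bounded by $1$, so it extends holomorphically to $\Omega_2$. It vanishes at $F(x)$, so it takes values in $\D$ by the maximum principle.

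Since $d_{\D}(0,f(o_j))\geq d_1(o,x)-M$, inequality \eqref{eq:tanh} gives
$$
1-|g(F(o))|\leq\sum_{j=1}^N\big(1-|f(o_j)|\big)\leq2Ne^{2M-2d_1(o,x)}.
$$
On the other hand, $|g(F(o))|\leq\tanh d_2(F(o),F(x))$, so the left-hand side is at least $e^{-2d_2(F(o),F(x))}$. This proves \eqref{eq:radial} with $K=M+\frac12\log(2N)$.
\end{proof}

\subsection{Continuity at the boundary}

The convexity of the source also enters through the following observation.

\begin{lemma}\label{lem:segment}
If $r$ lies on the straight segment from $o$ to $x\in\Omega_1$, then $(x|r)_o\geq\frac12d_1(o,r)$.
\end{lemma}

\begin{proof}
By \eqref{eq:balls}, $d_1(x,r)\leq d_1(x,o)$.
\end{proof}

\begin{theorem}\label{thm:pointwise}
Let $F$ satisfy \eqref{eq:radial} and let $p\in\partial\Omega_1$. Assume that, for some sequence $x_k\to p$, the points $F(x_k)$ converge to a separated point $q\in\partial\Omega_2$. Then $F(x)\to q$ as $x\to p$.
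\end{theorem}

\begin{proof}
Put $r_j=(1-\frac1j)p+\frac1jo\in\Omega_1$. We claim that any sequence $z_k\to p$ in $\Omega_1$ has a subsequence with
\begin{equation}\label{eq:claim}
(F(z_{k_j})|F(r_j))_{o'}\to\infty.
\end{equation}
For fixed $j$, the points $r_{j,k}=(1-\frac1j)z_k+\frac1jo$ converge to $r_j$ as $k\to\infty$. Choose an increasing sequence $k_j$ with $d_1(r_{j,k_j},r_j)\leq1$. By Lemma~\ref{lem:segment},
$$
(z_{k_j}|r_j)_o\geq\tfrac12d_1(o,r_{j,k_j})-1\geq\tfrac12d_1(o,r_j)-\tfrac32.
$$
This tends to infinity because $r_j\to p$, and \eqref{eq:claim} follows from \eqref{eq:products}.

Apply the claim to $(x_k)$. As $q$ is separated, $F(r_j)\to q$. Now apply it to an arbitrary sequence $z_k\to p$. Using again that $q$ is separated, we get $F(z_{k_j})\to q$. So every sequence tending to $p$ has a subsequence along which $F$ tends to $q$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
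In both cases $F$ is continuous and satisfies \eqref{eq:radial}, by Lemma~\ref{lem:proper} in case (a). Given $p\in\partial\Omega_1$, choose $x_k\to p$ such that $F(x_k)$ converges. The limit lies in $\partial\Omega_2$ by \eqref{eq:radial}, and it is separated by Lemma~\ref{lem:separated}. By Theorem~\ref{thm:pointwise}, $F$ has a limit at $p$. A continuous map that has a limit at every boundary point extends continuously to the closure.
\end{proof}

In view of Theorem~\ref{thm:local}, even if $\Omega_2$ is not visible, $F$ has a limit at $p$ as soon as one of its cluster values at $p$ is a $\C$-strictly convex point. When $\Omega_2$ is $\C$-strictly convex, Remark~\ref{rem:omega} shows that the next estimate is a modulus of continuity.

\begin{proposition}\label{prop:modulus}
If $F$ satisfies \eqref{eq:radial}, there are $C,\alpha>0$ such that, for all distinct $x,x'\in\Omega_1$,
$$
|F(x)-F(x')|\leq C\,\omega_2\big(|x-x'|^\alpha\big).
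$$
\end{proposition}

\begin{proof}
Let $A$ be the constant of Lemma~\ref{lem:lines} for $\Omega_2$ and $o'$. Fix $0<\alpha<\min\{\frac12,\frac1{8A}\}$ and put $s=|x-x'|$. Since $\omega_2(s^\alpha)\geq s^\alpha$ and $F$ is bounded, we may assume that $s$ is small. In particular $\sqrt s\leq\omega_2(s^\alpha)$. We distinguish two cases.

\textbf{Case (I):} $\delta_1(x)\geq\sqrt s$. Then $\delta_1(x')\geq\sqrt s/2$, and \eqref{eq:local} gives $|F(x)-F(x')|\leq D_2\,d_1(x,x')\leq2D_2\sqrt s$.

\textbf{Case (II):} $\delta_1(x)<\sqrt s$. Put
$$
r=(1-\sqrt s)x+\sqrt s\,o,\qquad r'=(1-\sqrt s)x'+\sqrt s\,o.
$$
Both $\delta_1(r)$ and $\delta_1(r')$ lie between $\delta_1(o)\sqrt s$ and $(2+D_1)\sqrt s$. As $|r-r'|\leq s$, the lower bound and \eqref{eq:local} give $|F(r)-F(r')|\leq D_2\sqrt s/\delta_1(o)$. The upper bound, together with \eqref{eq:depth}, Lemma~\ref{lem:segment} and \eqref{eq:products}, gives
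$$
(F(x)|F(r))_{o'}\geq\tfrac18\log(1/s)-C',
$$
with $C'$ independent of $x$ and $x'$. For small $s$ this exceeds $A\log(1/s^\alpha)$. So $|F(x)-F(r)|\leq2\omega_2(s^\alpha)$ by Corollary~\ref{cor:visual}. The same holds for $x'$ and $r'$, and we add the three estimates.
\end{proof}

\section{Examples}

We first use products to show the limits of Proposition~\ref{prop:limit}. Then we construct the domain of Theorem~\ref{thm:example}.

\subsection{Products}\label{sub:products}

In the bidisc with $o=(0,0)$, take $x_k=(\tanh k,0)$ and $y_k=(0,\tanh k)$. Then $(x_k|y_k)_o=k/2$, and the center of $(x_k,y_k)$ is $(\tanh\frac k2,\tanh\frac k2)$. The limits are $p=(1,0)$, $q=(0,1)$ and $m=(1,1)$. Here $p\not\sim q$, so the intermediate point in Proposition~\ref{prop:limit} cannot be omitted.

Consider next a sequence of geodesic segments that leave every compact set and whose endpoints converge to two distinct boundary points. Conjecture~3.5 of \cite{BO} predicts that, if $p\neq q$ are accumulation points of these segments and $[p,q]\subset\partial\Omega$, then $p\sim q$. Let $\Omega=Q\times\D$, where $Q=\{|\re z|<1,\ |\im z|<1\}$. For large $T_k\geq k$, there is a parametrization $\alpha_k\colon[-T_k,T_k]\to Q$ of the straight segment from $1-\frac1k-\frac i2$ to $1-\frac1k+\frac i2$ that is $1$-Lipschitz for the Kobayashi distance of $Q$. The curves
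$$
t\mapsto(\alpha_k(t),\tanh t)
$$
are geodesics of the max metric, and they leave every compact set. Their endpoints converge to $p=(1-\frac i2,-1)$ and $q=(1+\frac i2,1)$. The segment $[p,q]$ lies in $\partial\Omega$. However, the complex line $\zeta\mapsto(1+\frac{i\zeta}2,\zeta)$ through $p$ and $q$ contains the point $(\frac34,\frac i2)\in\Omega$. So the conjecture does not hold in this form.

\subsection{An automorphism without continuous extension}

We look for a holomorphic function that is discontinuous at a boundary point and whose second derivative is dominated by that of a bounded convex function. The latter is a control function in the sense of Vesel\'y and Zaj\'i\v{c}ek \cite{VZ}. On the sector $\Sigma=\{s+it\mid |t|\leq s\}$ define
$$
\phi(s+it)=8\big(e^{-s/2+t/4}+e^{-s/2-t/4}\big).
$$

\begin{lemma}\label{lem:control}
For $\lambda\in\Sigma$ we have $|e^{-\lambda}|\leq\phi(\lambda)\leq16e^{-(\re\lambda)/4}$. For every $u\in\C$ with $|u|=1$, the function $\lambda\mapsto\phi(\lambda)-\re(ue^{-\lambda})$ is convex on $\Sigma$.
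\end{lemma}

\begin{proof}
On $\Sigma$ both exponents in $\phi$ lie between $-s$ and $-s/4$, which gives the first assertion. The second derivative of $\phi$ in the direction $\sigma+i\tau$ is at least
$$
8e^{-s}\Big[\big(\tfrac\sigma2-\tfrac\tau4\big)^2+\big(\tfrac\sigma2+\tfrac\tau4\big)^2\Big]\geq e^{-s}(\sigma^2+\tau^2).
$$
The right-hand side is the modulus of the corresponding derivative of $e^{-\lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
It suffices to treat $n=3$, and then multiply by a polydisc. Consider the bounded convex domain
$$
B=\{x+iy\in\C^2\mid x,y\in\R^2,\ |x|+|y|<1\}.
$$
Choose distinct unit vectors $e_k\in\R^2$, $k\geq1$, converging to a unit vector $e$ different from all of them. Define the complex affine functions
$$
\lambda_k(x+iy)=1-\langle x,e_k\rangle-i\langle y,e_k\rangle.
$$
On $\overline B$ we have $\re\lambda_k\geq1-|x|\geq|y|\geq|\im\lambda_k|$. So $\lambda_k$ maps $\overline B$ to $\Sigma$, and its real part vanishes on $\overline B$ only at $e_k$.

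Take pairwise disjoint open balls $U_k$ centered at $e_k$, with radii tending to zero, that miss the segment $[0,e]$. By Lemma~\ref{lem:control} we can choose $N_k>0$ so large that $\phi(N_k\lambda_k)\leq2^{-k-2}$ on $\overline B\setminus U_k$. The series
$$
\Phi=\sum_{k\geq1}\phi(N_k\lambda_k),\qquad G=\sum_{k\geq1}e^{-N_k\lambda_k}
$$
converge uniformly on compact subsets of $B$, since such a subset meets only finitely many $U_k$. Thus $\Phi$ is continuous and $G$ is holomorphic. As each point lies in at most one $U_k$, we have $0\leq\Phi\leq16+\frac14$ and $|G|\leq1+\frac14$.

The function $G$ has no limit at $e$. Indeed, $|G|\leq\frac14$ on $[0,e)$, while $|G(te_k)|\geq\frac12$ when $t<1$ is close enough to $1$, depending on $k$.

Now set
$$
\Omega=\{(z,w)\in B\times\C\mid |w-G(z)|+\Phi(z)<20\}.
$$
This set is open and bounded, and it contains $B\times\{0\}$. It is convex, because
$$
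|w-G(z)|+\Phi(z)=\sup_{|u|=1}\Big[\re(uw)+\sum_{k\geq1}\Big(\phi(N_k\lambda_k(z))-\re\big(ue^{-N_k\lambda_k(z)}\big)\Big)\Big]
$$
is a supremum of convex functions, by Lemma~\ref{lem:control}. The map
$$
F(z,w)=(z,2G(z)-w)
$$
is a holomorphic involution of $\Omega$. Since $F(z,0)=(z,2G(z))$, it has no limit at the boundary point $(e,0)$.
\end{proof}

\begin{remark}
The boundary of this domain contains the analytic disc $\{e\}\times\{|w|<2\}$. We do not know whether Theorem~\ref{thm:extension}(a) holds under the sole assumption that $\partial\Omega_2$ contains no analytic discs, nor whether Theorem~\ref{thm:example} holds for $n=2$.
\end{remark}

\end{document}
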